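# A Stone–Weierstrass theorem for Lie algebras of vector fields, and the holonomy of robot arms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lie algebra of smooth vector fields on a manifold is $C^\infty$-dense if and only if it separates points and realizes every 2-jet at every point (every 3-jet in dimension one). This gives a finite-dimensional test for approximate controllability on the diffeomorphism group of a closed manifold, and an open dense set of pairs of vector fields passes the test. We use it to determine the closure of the holonomy group of Hausmann's robot arm with at least three links of distinct lengths: it is the whole identity component of the diffeomorphism group of the fibre. The same method shows that the vector fields on any smooth affine variety are generated by two elements, and that every smooth flexible affine surface has the algebraic density property.

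## 1. Introduction

The Chow–Rashevskii theorem gives a test for whether a family of vector fields can steer a point anywhere. Hausmann [H] used it to show that the holonomy group of a generic robot arm is transitive on each component of a fibre. To identify the group itself, one needs a test for whether the fields can steer all points at once. We prove such a test.

Let $M$ be a smooth manifold without boundary, of dimension $n\ge1$. Give $\operatorname{Vect}(M)$ the topology of uniform convergence of all derivatives on compact sets. Put $\nu=2$ if $n\ge2$, and $\nu=3$ if $n=1$. For a Lie subalgebra $L\subset\operatorname{Vect}(M)$, consider two conditions.

* **(J)** At every $x\in M$, every $\nu$-jet of a vector field is the jet of an element of $L$.
* **(S)** For all $x\ne y$ there is $X\in L$ with $X(x)\neq0$ and $X(y)=0$.

**Theorem A.** *$L$ is dense in $\operatorname{Vect}(M)$ if and only if it satisfies (J) and (S).*

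The hypotheses are sharp. The projective fields on $\mathbb{RP}^n$ satisfy (S) and realize all $(\nu-1)$-jets; for $n=1$ they form the Möbius algebra of [H]. The fields lifted to a nontrivial covering satisfy (J) but not (S).

Write $\operatorname{Diff}_0$ for the identity component of the diffeomorphism group, with the $C^\infty$ topology. A *$\nu$-frame* is the $\nu$-jet at $0$ of a local diffeomorphism $\mathbb R^n\to M$.

**Theorem B.** *Let $M$ be closed and connected.*

1. *The group generated by the flows of a family of vector fields is dense in $\operatorname{Diff}_0(M)$ if and only if its orbits on pairs of distinct points and on $\nu$-frames are open.*
2. *The pairs $(X,Y)$ that generate a dense Lie subalgebra form an open dense subset of $\operatorname{Vect}(M)^2$. The two flows of any such pair generate a dense subgroup of $\operatorname{Diff}_0(M)$.*

The robot arm of [H] is the map
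$$f:(S^{d-1})^m\to\mathbb R^d,\qquad f(z)=\sum_j a_jz_j .$$
Over regular values, paths lift along the distribution $\Delta=(\ker df)^\perp$, taken in the standard product metric. Let $M_b=f^{-1}(b)$. For an open set $U\ni b$ of regular values, the loops in $U$ based at $b$ define the holonomy group $\mathcal H_b(U)\subset\operatorname{Diff}(M_b)$.

**Theorem C.** *Let $d\ge2$ and $m\ge3$, and let the lengths $a_j>0$ be distinct. For every ball $U$ of regular values and every $b\in U$ with $M_b\neq\emptyset$,*
$$\overline{\mathcal H_b(U)}=\operatorname{Diff}_0(M_b).$$

Thus any behaviour that occurs on a nonempty open subset of $\operatorname{Diff}_0(M_b)$ is produced by a periodic motion of the tip inside an arbitrarily small ball. For example, if $\dim M_b\ge2$, some such motion has a return map with a horseshoe.

A smooth affine variety is *flexible* if locally nilpotent vector fields span every tangent space. It has the *algebraic density property* if its complete algebraic vector fields generate the Lie algebra of all algebraic vector fields.

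**Theorem D.** *Let $X$ be a smooth irreducible complex affine variety of positive dimension.*

1. *The Lie algebra of algebraic vector fields on $X$ is generated by two elements.*
2. *Suppose that $X$ is flexible, $\dim X\ge2$, and $\mathcal O(X)$ is integral over the algebra generated by the kernels of the nonzero locally nilpotent fields. Then $X$ has the algebraic density property. The integrality hypothesis holds for every smooth flexible affine surface.*

### Previous results

*Density and controllability.* Lobry [Lo] proved that a generic pair of fields controls one point. Agrachev and Sarychev [AS1] extended this to finite sets of points. The extension to infinite dimensions, with diffeomorphisms as an intended application, is listed as an open question in [AL]. Control of all finite sets does not by itself imply approximation [CLLS].

General criteria for controlling diffeomorphisms either allow multiplication of the fields by functions [AC], or assume that the Lie algebra already approximates all fields [AS2]. Lukatskii proved that $\operatorname{Vect}(M)$ is topologically finitely generated for compact $M$; see the survey in [JC, §1]. Jiang and Chen [JC] recently obtained two generators on compact homogeneous spaces. Hubicska, Matveev and Muzsnay [HMM] showed that a Lie algebra realizing all 3-jets at a point is infinite-dimensional.

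*Arms.* Hausmann [H] and Hausmann–Rodriguez [HR] describe holonomy orbits. Theorem C describes the group.

*Affine varieties.* Bouaziz [B] recently proved finite generation for all smooth affine varieties. The standard route to the density property is through compatible pairs of fields [KK]. Among flexible surfaces, the density property was known for particular families, such as those in [AKP, A].

### Method

Razmyslov [R] discovered that the functions on a smooth affine variety can be recovered from its Lie algebra of vector fields by a multilinear polynomial map. Applied to a *subalgebra* $L$, such a formula makes $L$ a module over an algebra of functions. Conditions (J) and (S) force that algebra to separate points and tangent vectors.

Proposition 1 below is due to Razmyslov, as is the idea of using polynomials that alternate in several groups of variables. We include a proof. To my knowledge, Theorems A–D are new.

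## 2. Razmyslov's polynomial

Let $W=\bigoplus_{j\ge-1}W_j$ be the graded Lie algebra of polynomial vector fields in $n$ variables. The elements of $W_j$ have homogeneous coefficients of degree $j+1$.

**Proposition 1.** *For every $n$ there are a real multilinear noncommutative polynomial $\Pi$ in $k\ge1$ variables and a nonzero multilinear differential operator $w$, with values in functions, such that*
$$\Pi(\operatorname{ad}X_1,\dots,\operatorname{ad}X_k)\,Y=w(X_1,\dots,X_k)\,Y\tag{1}$$
*for all vector fields on any smooth or complex manifold of dimension $n$.*

*Proof.* The identity involves only finite jets, so it suffices to prove it in $W$. We work over $\mathbb C$ and at the end take the real or the imaginary part of $\Pi$. We use the existence of *central polynomials* [F]: for each $r$ there is a multilinear noncommutative polynomial whose values on $M_r(\mathbb C)$ are scalars, not all zero.

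Let $\mathfrak g=\mathfrak{sl}_{n+1}(\mathbb C)$ and $N=\dim\mathfrak g=n^2+2n$. Any *linear* map $\lambda$ from $\mathfrak g$ to a Lie algebra $\mathfrak a$ induces a homomorphism $\lambda_*$ from the tensor algebra of $\mathfrak g$ to $\operatorname{End}\mathfrak a$, by $x\mapsto\operatorname{ad}\lambda(x)$.

**Step 1.** *There is a homogeneous $SL(\mathfrak g)$-invariant tensor $P$ of positive degree with $\mathrm{id}_*P=\mathrm{Id}_{\mathfrak g}$.*

By Burnside's theorem, the tensors without constant term map onto $\operatorname{End}\mathfrak g$ under $\mathrm{id}_*$. Substitute suitable ones into a central polynomial. This gives a tensor $Q$ without constant term such that $\lambda_*Q$ is scalar for every linear $\lambda:\mathfrak g\to\mathfrak g$, and $\mathrm{id}_*Q\ne0$. By rescaling $\lambda$, we may pass to a homogeneous component of $Q$, of degree $r\geq 1$.

Let $Z\subset\mathfrak g^{\otimes r}$ be the space of tensors whose images under all these $\lambda_*$ are scalar. It is an $SL(\mathfrak g)$-module. The map $\mathrm{id}_*$ defines a nonzero vector $v\in Z^*$, fixed by $\Gamma=\operatorname{Ad}SU(n+1)$.

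We apply the Kempf–Ness argument [KN]. Choose a $\Gamma$-invariant Hermitian form on $\mathfrak g$, and an $SU(\mathfrak g)$-invariant one on $Z^*$. On traceless Hermitian operators $H$ of $\mathfrak g$, the linear form $H\mapsto\langle Hv,v\rangle$ is $\Gamma$-invariant. It vanishes by Schur's lemma, because $\Gamma$ is irreducible on $\mathfrak g$. So the convex function $t\mapsto|e^{tH}v|^2$ has its minimum at $0$. By polar decomposition, $|gv|\ge|v|$ for all $g\in SL(\mathfrak g)$.

Hence $0$ is not in the orbit closure of $v$. By Hilbert's theorem, some invariant in $\operatorname{Sym}^lZ$, with $l\ge1$, takes the value $1$ at $v$. Let $P$ be its image in $Z^{\otimes l}\subset\mathfrak g^{\otimes rl}$.

**Step 2.** *For every linear $\lambda:\mathfrak g\to W$, the differential operator $\lambda_*P$ has order zero.*

By the first fundamental theorem for $SL(\mathfrak g)$, the tensor $P$ is a linear combination of permutations of a tensor power of a generator of $\Lambda^N\mathfrak g$.

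Now $\dim W_{-1}=n$ and $\dim W_0=n^2$. In a nonzero exterior product of $N$ homogeneous elements of $W$, at most $n$ factors have degree $-1$ and at least $n$ have degree $\ge1$. So $\Lambda^NW$ is concentrated in degrees $\ge0$, and $\lambda_*P$ does not lower degrees.

In particular, $\lambda_*P$ preserves the fields that vanish at $0$. By translation, the same holds at every point. Thus $\lambda_*P$ is multiplication by a matrix-valued function.

If $\lambda$ embeds $\mathfrak g$ as the projective vector fields, then $\lambda_*P$ is the identity on $\lambda(\mathfrak g)\supset W_{-1}$. In that case the matrix is the identity.

**Step 3.** Choose a basis of $\mathfrak g$, regard $P$ as a noncommutative polynomial, and let $\Pi_0$ be its full linearization. Its values on operators $\operatorname{ad}X$, $X\in W$, again have order zero.

The span of their matrices at $0$ contains the identity and is invariant under conjugation by $GL_n$. So it consists either of the scalars or of all matrices. In the first case take $\Pi=\Pi_0$. In the second, substitute copies of $\Pi_0$, in disjoint sets of variables, into a central polynomial for $M_n(\mathbb C)$. In both cases (1) holds with $w\ne0$. ∎

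## 3. Proof of Theorem A

Lemmas 2 and 3 hold, with the same proofs, on smooth complex varieties.

Fix coordinates centred at $x$. Let $L_j\subset W_j$ be the space of degree $j$ components of those elements of $L$ whose Taylor series have no lower component. Then $\bigoplus L_j$ is a subalgebra of $W$. The algebra $L$ realizes all $r$-jets at $x$ exactly when $L_j=W_j$ for $j<r$.

**Lemma 2.** *(a) Let $n\ge2$, $L_{-1}=W_{-1}$ and $L_0=W_0$. If $L_1$ contains a field with nonzero divergence that is not a multiple of the Euler field, then (J) holds at $x$.*

*(b) If (J) holds at $x$, then $L$ realizes all jets of all orders at $x$.*

*Proof.* For $n\ge2$ and $j\ge1$, the $\mathfrak{gl}_n$-module $W_j$ is the sum of two nonisomorphic irreducible modules: the divergence-free fields and the multiples of the Euler field. This gives (a).

For $n\geq2$, part (b) follows by induction, because
$$[x_1^2\partial_2,\,x_2^{j+1}\partial_2]=(j+1)x_1^2x_2^j\partial_2$$
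lies in neither summand of $W_{j+1}$ when $j\ge1$. For $n=1$, use $[x^2\partial,x^{j+1}\partial]=(j-1)x^{j+2}\partial$ with $j\ge2$. ∎

Let $F=F(L)$ be the linear span of the functions $w(X_1,\dots,X_k)$ with all $X_i\in L$.

**Lemma 3.** *(a) If $u\in F$ and $X\in L$, then $uX\in L$ and $Xu\in F$.*

*(b) If (J) holds at $x$, then $F$ contains local coordinates at $x$.*

*(c) Suppose (J) holds at $x$, and let $y\ne x$. Then some $X\in L$ satisfies $X(x)\ne0=X(y)$ if and only if $F$ separates $x$ and $y$.*

*Proof.* (a) The first claim is (1). Commuting (1) with $\operatorname{ad}X$ gives the second:
$$Xw(X_1,\dots,X_k)=\sum_i w(X_1,\dots,[X,X_i],\dots,X_k).$$

(b) Choose $X_i\in W$ with $w(X_1,\dots,X_k)(0)\neq0$. Modify $X_1$ so that it keeps a high-order jet at $0$ and vanishes to high order at another point. This shows that $F(W)$ contains a nonconstant polynomial.

By (a), $F(W)$ is stable under $W$. So it contains a polynomial of degree exactly one, and then every polynomial. By Lemma 2(b), $F(L)$ has the same 1-jets at $x$ as $F(W)$ has at $0$.

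(c) If $u\in F$ separates $x$ and $y$, take $(u-u(y))Y$ with $Y\in L$ and $Y(x)\ne0$. If $F$ does not separate them and $X(y)=0$, then $(Xu)(x)=(Xu)(y)=0$ for all $u\in F$. By (b), $X(x)=0$. ∎

*Proof of Theorem A.* A dense subspace maps onto every finite-dimensional quotient by a closed subspace, so (J) and (S) are necessary.

Conversely, assume (J) and (S). By Lemma 3, $L$ is a module over the unital algebra generated by $F$, and this algebra separates points and tangent vectors. By Nachbin's theorem [N], such an algebra is dense in $C^\infty(M)$.

So $\overline L$ is a $C^\infty(M)$-module that spans every tangent space. By a partition of unity it contains every compactly supported field. Hence $\overline L=\operatorname{Vect}(M)$. ∎

**Corollary 4 (stability).** *Let $M$ be compact. If a family of fields generates a dense subalgebra, then so does some finite subfamily, and so does every sufficiently $C^\infty$-small perturbation of that subfamily.*

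*Proof.* By Lemma 3 and compactness, finitely many functions $w(Y_1,\dots,Y_k)$ embed $M$ in a Euclidean space, where the $Y_i$ are iterated brackets of the generators. Also, finitely many iterated brackets span $TM$. These two conditions involve finitely many generators and are open. They imply density, as in the preceding proof. ∎

## 4. Proof of Theorem B

The next lemma is standard; see [JC, §1] for its history.

**Lemma 5.** *Let $M$ be compact and let $G\subset\operatorname{Diff}(M)$ be a closed subgroup. The fields whose flows lie in $G$ form a closed Lie subalgebra $\mathfrak l(G)$. It contains $Y$ whenever $G$ contains a smooth curve $c(t)=\mathrm{id}+t^rY+O(t^{r+1})$. If $\mathfrak l(G)=\operatorname{Vect}(M)$, then $G\supset\operatorname{Diff}_0(M)$.*

*Proof.* Convergence of Euler's method, applied on each jet bundle, gives $c((s/j)^{1/r})^j\to e^{sY}$ in $C^\infty$ as $j\to\infty$, for $s\geq0$. Applying this to products and commutators of flows shows that $\mathfrak l(G)$ is a Lie algebra. It is closed because flows depend continuously on fields. Finally, every isotopy is a limit of piecewise autonomous ones. ∎

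**Lemma 6.** *An ideal of $\operatorname{Vect}(M)$ without common zeros realizes arbitrary jets at any two distinct points.*

*Proof.* Let $Y$ be in the ideal, with $Y(x)\ne0$. In coordinates with $Y=\partial_1$, every germ at $x$ has the form $[Y,Z]$, with $Z$ supported in an arbitrarily small neighbourhood of $x$. ∎

*Proof of B(1).* Let $G$ be the group. Let $\mathcal V$ be the span of the fields $g_*X$, with $g\in G$ and $X$ in the family. By the orbit theorem [S], the tangent spaces to the orbits on pairs and on frames are the values of $\mathcal V$. So these orbits are open exactly when $\mathcal V$ maps onto every $T_xM\oplus T_yM$ with $x\neq y$, and onto all $\nu$-jets at every point.

In that case $\mathfrak l(\overline G)\supset\mathcal V$ satisfies (J) and (S). Theorem A and Lemma 5 give $\overline G=\operatorname{Diff}_0(M)$.

Conversely, if $G$ is dense, then $\overline{\mathcal V}$ is nonzero and invariant under $\operatorname{Diff}_0(M)$. It is therefore an ideal without common zeros, and Lemma 6 applies. ∎

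*Proof of B(2).* Openness is Corollary 4, and the statement about flows follows from Lemma 5. For density we count conditions.

A common zero of $X$ and $Y$ imposes $2n>n$ conditions on their jets at a point. Let $x\ne y$ be points that are not common zeros. One of the fields $X_j=X+jY$, $j=0,1,2$, is nonzero at both. Rectify it near $x$ and near $y$.

Let $J$ be the direct sum of the spaces of $\nu$-jets at $x$ and $y$, and put $R=\dim J+2n$. Since $\nu\le3$, the images in $J$ of
$$(\operatorname{ad}X_j)^{4i}\,Y,\qquad 0\le i<R,$$
are given by disjoint sets of Taylor coefficients of $Y$. For fixed $X_j$, their failure to span $J$ is thus an algebraic condition of codimension $R-\dim J+1>2n$ on finite jets of $Y$ at $(x,y)$.

By the multijet transversality theorem, a residual set of pairs avoids all these conditions. Such pairs generate algebras satisfying (J) and (S). ∎

## 5. The holonomy of the arm

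We first verify (J) and (S) for a linear model of the nearly extended arm. We then transfer them to the nearly extended arm itself, and finally to all regular fibres.

### 5.1. Two lemmas on analytic fields

**Lemma 7.** *Let $f$ be an analytic submersion, possibly onto a point. Let $\mathfrak h$ be a space of analytic fields tangent to its fibres. Let $X$ be an analytic projectable field with $[X,\mathfrak h]\subset\mathfrak h$. Suppose its flow $\phi_t$ is defined for $0\le t\le T$ on a subset $K$ of a fibre.*

*If $K$ is finite, then $\phi_T$ carries the jets of $\mathfrak h$ along the fibre at $K$ onto those at $\phi_T(K)$. If $K$ is a whole compact fibre, then $\phi_T$ carries the closure of $\mathfrak h|_K$ onto that of $\mathfrak h|_{\phi_T(K)}$.*

*Proof.* Let $\lambda$ be a continuous linear form on the fields on the fibre, supported in $K$ and annihilating $\mathfrak h$. For $Y\in\mathfrak h$, the function $t\mapsto\lambda(\phi_t^*Y)$ is analytic. Its derivatives at $0$ are $\lambda((\operatorname{ad}X)^jY)=0$, so it vanishes. Apply the Hahn–Banach theorem, and then reverse time. ∎

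Let $L$ be a Lie algebra of analytic fields satisfying (J) on a compact analytic manifold $M$. Call distinct points $x,y$ *twins* if $F(L)$ does not separate them. By Lemma 3(c), these are exactly the pairs at which (S) fails.

**Lemma 8.** *The twin pairs form a closed subset of $M\times M$. For twins $x,y$ there is a local diffeomorphism $\varphi$ with $\varphi(x)=y$, such that $x'$ and $\varphi(x')$ are twins for all $x'$ near $x$, and $\varphi_*X=X$ for all $X\in L$.*

*Proof.* By Lemma 3(b) there are no twins near the diagonal, so the set is closed. By Lemma 7 it is invariant under the flows of $L$.

Choose $X_1,\dots,X_n\in L$ forming a basis at $x$. They also form a basis at $y$, since (S) fails. Define
$$\varphi(e^{t_1X_1}\cdots e^{t_nX_n}x)=e^{t_1X_1}\cdots e^{t_nX_n}y .$$
Then $u\circ\varphi=u$ for all $u\in F(L)$. Since $F(L)$ is $L$-stable and contains local coordinates, $\varphi_*X=X$ for all $X\in L$. ∎

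### 5.2. The linear model

Let $H$ and $E$ be Euclidean spaces of dimensions $k\ge2$ and $p\ge1$. Let $B$ be a positive self-adjoint operator on $H$. Let $\alpha\in H$ be orthogonal to no eigenvector of $B$. Then $B$ has simple spectrum and $\alpha$ is cyclic.

Put $V=H\otimes E$. The space $S$ of orbits of $e^{tB}$ in $V\setminus\{0\}$ is an analytic sphere of dimension $n=kp-1$. For $r>0$ and $e\in E$, define a field $Z_{r,e}$ on $S$. Its value at an orbit is the projection of the vector $\alpha\otimes e$, based at the point of that orbit with norm $r$.

**Proposition 9.** *The Lie algebra $L$ generated by the fields $Z_{r,e}$ is dense in $\operatorname{Vect}(S)$.*

*Proof.* The vectors $e^{-tB}\alpha\otimes e$ span $V$, so the $Z_{r,e}$ span $TS$. Their flows are therefore transitive on $S$. By Lemma 7, it suffices to check (J) at one point.

**Coordinates.** List the eigenvalues $\lambda_1,\dots,\lambda_k$ in increasing or decreasing order. Put $\beta_j=\lambda_j/\lambda_1$ and $\kappa_j=|\beta_j-1|$, so that
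$$0=\kappa_1<\kappa_2<\dots<\kappa_k.$$
If $k=3$, choose the order so that $\kappa_3\ne3\kappa_2$. This is possible, because a ratio $3$ becomes $3/2$ when the order is reversed. Let $\tau=r^{\pm1}$, with the sign chosen so that $r^{\beta_j-1}=\tau^{\kappa_j}$.

In an orthonormal eigenbasis, points of $V$ are tuples $(x_1,\dots,x_k)\in E^k$, and $\alpha$ has components $\alpha_j\ne0$. On the dense open subset $\{x_1\ne0\}$ of $S$, use the coordinates
$$\omega=x_1/|x_1|,\qquad y_j=x_j/|x_1|^{\beta_j}\quad(j\ge2).$$
Put $\Lambda=\sum_{j\ge2}\beta_jy_j\partial_{y_j}$ and
$$T_{1,e}=\alpha_1\big((e-\langle e,\omega\rangle\omega)\partial_\omega-\langle e,\omega\rangle\Lambda\big),\qquad T_{j,e}=\alpha_j\,e\,\partial_{y_j}\quad(j\ge2).$$

Differentiating the coordinates gives $Z_{r,e}=\sum_j\rho^{-\beta_j}T_{j,e}$, where $\rho=|x_1|$ solves $\rho^2+\sum_{i\geq2}|y_i|^2\rho^{2\beta_i}=r^2$. Therefore
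$$rZ_{r,e}=\sum_{j=1}^k\tau^{-\kappa_j}\Big(1+\frac{\beta_j}2\sum_{i\ge2}\tau^{2\kappa_i}|y_i|^2\Big)T_{j,e}+O(|y|^4).\tag{2}$$
Distinct powers of $\tau$ are linearly independent. So for each $\mu$ there is $Z^\mu_e\in L$ that equals the coefficient of $\tau^\mu$ in (2), up to $O(|y|^4)$. In particular,
$$Z_e^{-\kappa_j}=T_{j,e}+O(|y|^2).$$

Fix $o=(\omega_0,0)$. Write $T_oS=E_1\oplus\dots\oplus E_k$, where $E_1=\omega_0^\perp$ and, for $j\geq 2$, $E_j$ is the space of the variable $y_j$. The vectors $T_{j,e}(o)$ span $E_j$.

**Condition (J) for $n=1$.** Here $p=1$ and $k=2$. The coefficients of $\tau^{-\kappa_2},\tau^0,\tau^{\kappa_2},\tau^{2\kappa_2}$ in (2) are nonzero multiples of $\partial,\ y\partial,\ y^2\partial,\ y^3\partial$.

**Condition (J) for $n\ge2$.** We use Lemma 2(a), and regard $L_0$ as a subalgebra of $\operatorname{End}(T_oS)$.

Let $i\ge2$ and $1\le j\le i$. Then $\mu=2\kappa_i-\kappa_j>0$, so $Z_e^\mu$ has zero 1-jet at $o$. The derivative of its quadratic part in the direction $e'\in E_i$ is $\beta_j\langle e',y_i\rangle T_{j,e}(o)$. Since $L_{-1}=W_{-1}$, we get
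$$\operatorname{Hom}(E_i,E_j)\subset L_0\qquad(i\ge2,\ 1\le j\le i).\tag{3}$$
In particular, $L_0$ contains the projections onto $E_2,\dots,E_k$. So $L_0$ and $L_1$ are sums of weight spaces for these projections. Every off-diagonal block of an element of $L_0$ therefore belongs to $L_0$.

Suppose $p\ge2$. For $j\ge2$, along $y=0$ we have
$$[Z^0_e,Z^{-\kappa_j}_{e'}]=\alpha_1\alpha_j\beta_j\langle e,\omega\rangle\,e'\partial_{y_j}.$$
Taking $e\perp\omega_0$ gives $\operatorname{Hom}(E_1,E_j)\subset L_0$. Together with (3), these blocks generate $\mathfrak{gl}_n$.

Suppose $p=1$, so that $E_1=0$ and $k\ge3$. Take $e=1$. The fields $Z_e^{-\kappa_j}$, $j\ge2$, give all constant terms and have no linear terms. So the linear part of *every* element of $L$ lies in $L_0$. By (2), the coefficient of $y_i\partial_{y_j}$ in $[rZ_{r,e},r'Z_{r',e}]$ is
$$\alpha_i\alpha_j\beta_j\big(\tau^{-\kappa_i}\tau'^{\,2\kappa_i-\kappa_j}-\tau'^{\,-\kappa_i}\tau^{2\kappa_i-\kappa_j}\big).$$
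Thus $\operatorname{Hom}(E_i,E_j)\subset L_0$ whenever $\kappa_j\ne3\kappa_i$.

This gives $\operatorname{Hom}(E_2,E_k)$ directly, unless $\kappa_k=3\kappa_2$. In that case $k\ge4$, and we obtain it by bracketing $\operatorname{Hom}(E_2,E_3)$ with $\operatorname{Hom}(E_3,E_k)$. Together with (3), this block generates $\mathfrak{gl}_n$.

In both cases $L_0=W_0$. A weight component of the quadratic part of $Z_e^{\kappa_2}$ gives $|y_2|^2e\,\partial_{y_2}\in L_1$. For $e\neq0$, this field has nonzero divergence and is not a multiple of the Euler field. So (J) holds.

**Condition (S).** Suppose there are twins. By Lemma 8 we may take both in $\{x_1\ne0\}$.

The dilations of $V$ act on $S$ and preserve $L$, because they permute the $Z_{r,e}$ up to scalars. They fix $\omega$ and multiply $y_j$ by $s^{1-\beta_j}$, and these exponents all have the same sign. Passing to a limit gives twins $(\omega,0)$ and $(\omega',0)$.

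The field $Z^0_\omega$ vanishes at the first point, hence at the second. This forces $\omega'=-\omega$. The traces of its linearizations at the two points are
$$\mp\,\alpha_1\Big(p-1+p\sum_{j\ge2}\beta_j\Big)\neq 0.$$
They are different, which contradicts $\varphi_*Z^0_\omega=Z^0_\omega$ in Lemma 8. So (S) holds, and Theorem A applies. ∎

### 5.3. Proof of Theorem C

The critical points of $f$ are the aligned configurations [H]. They form a submanifold of codimension $(m-1)(d-1)\ge2$, so the set $\Omega$ of regular points is connected.

For $v\in\mathbb R^d$, let $\tilde v$ be the horizontal lift to $\Omega$ of the constant field $v$. Let $\mathfrak h$ be the span of the iterated brackets, of length at least two, of these lifts. It is a Lie algebra of analytic fields tangent to the fibres. It is normalized by the $\tilde v$ and by the diagonal action of $SO(d)$. Let $\mathfrak h_b$ be its restriction to $M_b$.

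An iterated commutator of flows of lifts covers a closed polygon in $\mathbb R^d$. So Lemma 5 gives
$$\mathfrak h_b\subset\mathfrak l\big(\overline{\mathcal H_b(U)}\big).$$
Loops in $U$ are contractible, so $\mathcal H_b(U)\subset\operatorname{Diff}_0(M_b)$. It therefore suffices to prove (J) and (S) for $\mathfrak h_b$.

**Step 1: $\mathfrak h$ spans $\ker df$ on $\Omega$.** This is Hausmann's observation that $\Delta$ is bracket generating. Put
$$G_s^{r}=\sum_ja_j^r\,(s-\langle s,z_j\rangle z_j)\,\partial_{z_j}.$$
The fields $G^1_s$ span $\Delta$. For orthonormal $s,t$ we have $[[G^1_s,G^1_t],G^r_t]=\pm G^{r+2}_s$. The $a_j^2$ are distinct, so by Vandermonde's determinant the $G_s^r$ with $r$ odd span every tangent space. Since the $\tilde v$ also frame $\Delta$ on $\Omega$, the claim follows.

**Step 2: the nearly extended arm.** Fix a unit vector $e_0$. Put $E=e_0^\perp$ and $\ell=\sum a_j$, and write $f=(f_0,f_\perp)\in\mathbb R\oplus E$. Let
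$$\Sigma=\{f_\perp=0,\ f_0>0\}.$$
The map $f_\perp$ is a submersion along $\Sigma$, even at aligned configurations. So $\Sigma$ is a manifold.

Let $h=\ell-f_0$ on $\Sigma$, and let $G$ be its gradient for the induced metric. The level sets of $h$ are fibres of $f$. So $G$ is horizontal, and its trajectories give parallel transport along the ray $\mathbb R_{>0}e_0$.

Let $H=\{u\in\mathbb R^m:\sum a_ju_j=0\}$, with inner product $\sum a_ju_ju'_j$. Near the extended configuration $(e_0,\dots,e_0)$, write
$$z_j=\sqrt{1-|q_j|^2}\,e_0+q_j,\qquad q_j\in E.$$
This identifies $\Sigma$ locally with $V=H\otimes E$. In these coordinates,
$$h=\tfrac12\|q\|^2+O(\|q\|^4),\qquad G=Bq+O(\|q\|^2),$$
where
$$(Bu)_j=a_j(u_j-c(u)),\qquad c(u)=\frac{\sum a_i^2u_i}{\sum a_i^2}.$$
The operator $B$ is positive and self-adjoint, since $\langle Bu,u'\rangle=\sum_j(Bu)_j(Bu')_j$.

For $e\in E$, let $R_e$ be the rotation field $x\mapsto\langle x,e_0\rangle e-\langle x,e\rangle e_0$, acting diagonally on configurations. Along $\Sigma$, let $U_e$ be the shortest vector with $df_\perp(U_e)=f_0e$. It is horizontal. The field $Y_e=U_e-R_e$ is smooth and tangent to $\Sigma$, and
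$$Y_e(0)=\alpha\otimes e,\qquad \alpha=\Big(\frac{\ell a_j}{\sum a_i^2}-1\Big)_{j=1}^m\in H.$$

We have $\langle\alpha,u\rangle=\ell\,c(u)$. An eigenvector of $B$ with $c(u)=0$ would be an eigenvector of $\operatorname{diag}(a_j)$. Because the $a_j$ are distinct, it would have exactly one nonzero coordinate, which is impossible in $H$. So Proposition 9 applies, with $k=m-1$ and $p=d-1$.

On $\Sigma\cap\Omega$ put
$$N_e=Y_e-\frac{Y_eh}{Gh}\,G.$$
This field is tangent to the fibres, and $N_e+R_e$ is horizontal. Hence on a regular fibre $M_{b'}\subset\Sigma$ it equals $|b'|\tilde e-R_e$, and so it normalizes $\mathfrak h_{b'}$. By Lemma 7, its transport to another fibre $M_b$, along a segment of regular values, normalizes $\overline{\mathfrak h_b}$.

Now set $q=\varepsilon q'$. As $\varepsilon\to0$, in $C^\infty$ on compact sets of the $q'$-space,
$$2h/\varepsilon^2\to\|q'\|^2,\qquad G\to Bq',\qquad \varepsilon Y_e\to\alpha\otimes e .$$
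Let $b=(\ell-\varepsilon^2/2)e_0$. For small $\varepsilon$, the projection $V\setminus\{0\}\to S$ identifies $M_b$ with $S$. For fixed $r$, transport $\varepsilon N_e$ from the level $h=\varepsilon^2r^2/2$ to $M_b$. The resulting field converges in $C^\infty$ to $Z_{r,e}$.

By Proposition 9 and Corollary 4, finitely many of these transported fields generate a dense subalgebra of $\operatorname{Vect}(M_b)$, for all sufficiently small $\varepsilon$. The normalizer of $\overline{\mathfrak h_b}$ is a closed subalgebra, so $\overline{\mathfrak h_b}$ is an ideal. By Step 1 and Lemma 6, $\mathfrak h_b$ satisfies (J) and (S) for these $b$.

**Step 3: (J) on every fibre.** By Step 1 and Chow's theorem, any two points of $\Omega$ are joined in $\Omega$ by a succession of trajectories of fields $\tilde v$. By Lemma 7 and Step 2, condition (J) holds along the fibre at every point of $\Omega$.

**Step 4: (S) on every regular fibre.** Suppose a regular fibre $M_b$ has twins. After a small parallel transport and a rotation, we may assume $M_b\subset\Sigma$.

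The critical points of $h$ are the aligned configurations $z_j=\epsilon_je_0$, with $\epsilon_j=\pm1$ and $\sum\epsilon_ja_j>0$. The Hessian there is $\sum\epsilon_ja_j|q_j|^2$, restricted to $H\otimes E$.

For the form $\sum\epsilon_ja_ju_j^2$ on $\mathbb R^m$, the space $H$ is the orthogonal complement of the positive vector $(\epsilon_j)$. So the Hessian is nondegenerate, and it has a negative direction unless all $\epsilon_j=1$.

The sets $\{h\le c\}$ with $c<\ell$ are compact, so every trajectory of $-G$ converges to a critical point. Apart from that of the extended configuration, the stable manifolds have positive codimension and are transverse to $M_b$. Hence almost every point of $M_b$ flows to the extended configuration.

By Lemma 8 we can choose twins $x'$ and $\varphi(x')$ that both do so. Their trajectories stay in $\Omega$ and, after reparametrization, are trajectories of $\tilde e_0$. By Lemma 7 there are then twins in fibres arbitrarily close to full extension. This contradicts Step 2. ∎

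## 6. Proof of Theorem D

In this section $\operatorname{Vect}(X)$ denotes the algebraic vector fields, and $n=\dim X$. For a subalgebra $L$, put
$$A=\{a\in\mathcal O(X):aL\subset L\}.$$
This algebra contains $F(L)$. It is $L$-stable, because $(\xi a)\eta=[\xi,a\eta]-a[\xi,\eta]$.

Conditions (J) and (S) alone no longer suffice, as $\mathbb C[x]\partial\subset\operatorname{Vect}(\mathbb C^*)$ shows. A condition at infinity is needed.

**Lemma 10.** *If $L$ satisfies (J) and (S), then $A$ generates the function field of every irreducible closed subvariety of $X$. If also $\mathcal O(X)$ is integral over $A$, then $L=\operatorname{Vect}(X)$.*

*Proof.* By Lemma 3 and Noetherianity, finitely many elements of $A$ define an injective immersion of $X$ into an affine space. In characteristic zero, an injective morphism of an irreducible variety is birational onto the closure of its image. This gives the first claim.

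Under the integrality hypothesis, adding finitely many elements of $A$ makes the map finite. A finite injective immersion is a closed embedding, so $A=\mathcal O(X)$. Then $L$ is a submodule that spans every tangent space, and Nakayama's lemma applies. ∎

### 6.1. Two generators

Choose a smooth projective compactification $\overline X$ whose boundary is a union of smooth divisors and is the support of an effective ample divisor $D$. For large $N$, the sections of $T_{\overline X}(ND)$ realize arbitrary jets, up to a prescribed order, at any two distinct points.

Let $\xi,\eta$ be general such sections, and let $L$ be the algebra they generate. The codimension count in the proof of B(2) shows that $L$ satisfies (J) and (S) on $X$.

Near a boundary point $p$, write $\xi=\xi_0/u$, where $u$ is a local equation of $ND$ and $\xi_0$ is regular. For general $\xi$:

$(*)$ *At every boundary point $p$, we have $\xi_0(p)\ne0$, and the integral curve of $\xi_0$ through $p$ is not contained in the boundary.*

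Indeed, the boundary has dimension $n-1$, while $\xi_0(p)=0$ imposes $n$ conditions. Suppose instead that $\xi_0(p)\ne0$ and that the curve lies in a boundary component $\{z=0\}$. Then $\xi_0^jz(p)=0$ for $1\le j\le n$. These are $n$ independent conditions, since the $j$-th determines a derivative of $\xi_0z$ of order $j-1$ in terms of lower-order derivatives of $\xi_0$. This proves $(*)$.

By Lemma 10, it remains to show that $\mathcal O(X)$ is integral over $A$. Suppose it is not. Then some valuation ring $R'$ of $\mathbb C(X)$ contains $A$ but not $\mathcal O(X)$.

The ring $R'$ has finite rank. Choose adjacent primes $\mathfrak p\subset\mathfrak q$ with $\mathcal O(X)\subset R'_{\mathfrak p}$ and $\mathcal O(X)\not\subset R'_{\mathfrak q}$. Let $K$ be the residue field of $R'_{\mathfrak p}$, and let $R\subset K$ be the image of $R'_{\mathfrak q}$. Then $R$ is the ring of a real valuation $v$, and we have a homomorphism
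$$\gamma:\mathcal O(X)\to K,\qquad \gamma(A)\subset R,\qquad \gamma(\mathcal O(X))\not\subset R.$$

The $K$-point $\gamma$ extends to an $R$-point of $\overline X$ whose centre lies in the boundary. Let $p$ be a closed point in the closure of the centre. Then $\gamma$ induces a homomorphism $\mathcal O_{\overline X,p}\to R$ that sends $u$ to a nonzero element of the maximal ideal $\mathfrak m_R$. By $(*)$, after multiplying $\xi_0$ and $u$ by a common unit, there is $g\in\mathcal O_{\overline X,p}$ with $\xi_0g=1$.

Consider the formal integral curves of $\xi$ and $\xi_0$ through $\gamma$:
$$\Phi(a)=\sum_j\gamma(\xi^ja)\frac{s^j}{j!},\qquad \Psi(a)=\sum_j\gamma(\xi_0^ja)\frac{t^j}{j!}.$$
Both are ring homomorphisms on the local ring of $X$ at $\ker\gamma$. Since $\xi_0=u\xi$, they are related by the substitution
$$s(t)=\int_0^t\Psi(u)\ \in R[[t]].$$
By $(*)$, some $\xi_0^ju$ is a unit at $p$. Since $\gamma(u)\in\mathfrak m_R$, the reduction of $s(t)$ modulo $\mathfrak m_R$ has finite order $e\ge2$.

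Because $\xi A\subset A$, we have $\Phi(A)\subset R[[s]]$. By Lemma 10, on the subvariety defined by $\ker\Phi$ the function $g$ is a quotient of elements of $A$. Also $\Psi(g)=\gamma(g)+t$. So there are nonzero $P,Q\in R[[s]]$ with
$$P(s(t))=t\,Q(s(t)).\tag{4}$$

Fix $\delta>0$. For a nonzero series $\sum c_it^i\in R[[t]]$, let $\iota$ be the least index that minimizes $v(c_i)+i\delta$. This index is additive under products.

For small $\delta$, the minimum for $s(t)$ is attained only at $i=e$. The minimum for $s(t)^j$ is then attained only at $i=ej$. These indices are distinct, so the dominant terms of different powers cannot cancel. Thus $\iota(P(s(t)))$ and $\iota(Q(s(t)))$ are both multiples of $e$. By (4) they differ by $1$, a contradiction. This proves D(1). ∎

### 6.2. The density property

Let $X$ be flexible with $n\ge2$, and let $L$ be generated by the complete algebraic fields. The group $\operatorname{Aut}(X)$ preserves $L$ and $A$. It is 2-transitive on $X$ by [AFKKZ, Theorem 0.1].

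Let $\xi\ne0$ be locally nilpotent. Choose $h$ with $\xi h\ne0$ and $\xi^2h=0$, and choose algebraically independent $f_2,\dots,f_n\in\ker\xi$. At a general point $x$, after subtracting constants, $h,f_2,\dots,f_n$ are local coordinates centred at $x$.

If $\xi^2a=0$, then $a\xi$ is complete, because it is an affine field on each orbit of $\xi$. So $L$ contains $f_i\xi$, $h\xi$ and $f_2h\xi$.

Do this for $n$ locally nilpotent fields that are independent at a common general point $x$. The fields $\xi$, $f_i\xi$ and $h\xi$ give $L_{-1}=W_{-1}$ and $L_0=W_0$. The field $f_2h\xi$ gives $f_2h\,\partial_h\in L_1$. By Lemma 2(a), (J) holds at $x$. If $f_2(y)\ne0$, then $(f_2-f_2(y))\xi$ verifies (S) at $(x,y)$. By 2-transitivity, (J) and (S) hold everywhere.

By hypothesis, $\mathcal O(X)$ is a finite module over some $\mathbb C[g_1,\dots,g_r]$, where $g_i\in\ker\xi_i$ and the $\xi_i$ are nonzero and locally nilpotent. By Lemma 3(b), choose $a_i\in A$ with $\xi_ia_i\ne0$. Since $g_i^j\xi_i\in L$, we have $g_i^j\,\xi_i(a_i)\in A$ for all $j$. So $c=\prod_i\xi_i(a_i)$ satisfies
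$$c\,\mathbb C[g_1,\dots,g_r]\subset A.$$

By Lemma 10, finitely many module generators of $\mathcal O(X)$ can be written as quotients of elements of $A$ with a common denominator $a\ne0$. Then $ca\,\mathcal O(X)\subset A$.

The largest ideal of $\mathcal O(X)$ contained in $A$ is therefore nonzero. It is $\operatorname{Aut}(X)$-invariant, so by transitivity it is the unit ideal. Thus $A=\mathcal O(X)$, and $L=\operatorname{Vect}(X)$ by Lemma 10.

Finally, let $X$ be any smooth flexible affine surface. Take locally nilpotent $\xi_1,\xi_2$ that are independent at some point. Each $\ker\xi_i$ is the coordinate ring of a normal affine curve. That curve is dominated by an orbit of the other field, so it is $\mathbb A^1$. Write $\ker\xi_i=\mathbb C[g_i]$. A general fibre of $g_i$ is an orbit of $\xi_i$, isomorphic to $\mathbb A^1$.

Choose a smooth completion on which both $g_i$ extend to morphisms to $\mathbb P^1$. Its boundary $D$ is connected, because $X$ is affine. A general fibre of $g_i$ has one point at infinity. So there is exactly one component $E_i$ of $D$ on which $g_i$ is nonconstant.

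The function $g_2$ is a nonconstant polynomial on a general fibre of $g_1$, so $g_2=\infty$ on $E_1$. Likewise $g_1=\infty$ on $E_2$. Put
$$D'=g_1^{-1}(\infty)\cup g_2^{-1}(\infty)\subset D.$$
On a component of $D$ not contained in $D'$, both $g_i$ are finite constants. Such a component is disjoint from $D'$, so connectedness forces $D'=D$.

Hence $(g_1,g_2):X\to\mathbb A^2$ is proper, and therefore finite. This is the required integrality. ∎
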